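\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage,enumitem,cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\tw}{\mathsf{tw}}
\newcommand{\pw}{\mathsf{pw}}
\newcommand{\cpw}{\mathsf{cpw}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\tseq}{\mathsf{Tseq}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\capp}{\mathsf{cap}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\cD}{\mathbf{D}}

\title{\bf Tight time bounds for connected pathwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

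\begin{document}
\maketitle

\vspace{-12mm}
\begin{abstract}
\noindent
The {\sl connected pathwidth} of a graph is the least width of a path-decomposition all of whose prefixes induce connected subgraphs. It determines how many searchers are needed to clean the graph when the clean territory has to stay connected and may never shrink. In [{\sl Kant\'e, Paul, and Thilikos, A linear fixed parameter tractable algorithm for connected pathwidth. SIAM J. Discrete Math., 36(1):411--435, 2022}\,], it is decided whether the connected pathwidth is at most $w$ in $2^{O(k(w+\log k))}\cdot n$ time, given a path-decomposition of width $k$, and hence in $2^{O(w^2)}\cdot n$ time. We give an algorithm that runs in $2^{O(wt)}\cdot n$ time, where $t$ is the {\sl treewidth} of the graph. Thus connected pathwidth can be computed in $n^{O(t^2)}$ time, which is polynomial for bounded treewidth. We then prove that, under the Exponential Time Hypothesis, the exponent $wt$ is optimal up to a constant factor over the whole range, from $t$ a large constant to $t=w$. In particular, the problem can be solved neither in $2^{o(w^2)}\cdot n^{O(1)}$ time nor in $f(t)\cdot n^{o(t^2)}$ time. The lower bound rests on a gadget that a connected search can cross in one direction only. The same gadget shows that, for every $w\geq 10$, connected pathwidth at most $w$ has infinitely many contraction obstructions, which answers a question left open in the paper above.
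\end{abstract}

%--------------------------------------------------------------------
\section{Introduction}

\paragraph{Pathwidth.}
A \emph{path-decomposition} of a graph $G$ is a sequence $\sfP=\langle A_1,\dots,A_\ell\rangle$ of vertex sets, its \emph{bags}, such that
\begin{enumerate}[nosep]
\item for each vertex, the indices of the bags containing it form a non-empty interval, its \emph{trace};
\item the two ends of each edge lie in a common bag.
\end{enumerate}
Its \emph{width} is the largest size of a bag minus one, and the least possible width is the \emph{pathwidth} $\pw(G)$. The parameter is due to Robertson and Seymour~\cite{RS83}. It equals the vertex separation number~\cite{Kin92}, and it is one less than the number of searchers needed to catch an invisible fugitive in the node search game~\cite{KP85,KP86}.

\paragraph{The connectivity issue.}
In connected graph searching~\cite{BFST03,BFF12}, the clean part of the graph must be connected at all times. Dereniowski~\cite{Der12} studied the matching decompositions: $\sfP$ is \emph{connected} if $A_1\cup\dots\cup A_i$ induces a connected subgraph for every $i$. The least width of such a decomposition of a connected graph $G$ is its \emph{connected pathwidth} $\cpw(G)$. He proved that $\cpw(G)\leq 2\pw(G)+1$. A factor approaching $2$ between connected and ordinary search already occurs on trees~\cite{BFST03,BFF12}.

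\paragraph{Computing connected pathwidth.}
Adding a universal vertex reduces pathwidth to connected pathwidth, so deciding whether $\cpw(G)\leq w$ is {\sf NP}-complete. Dereniowski, Osula, and Rz{\k{a}}\.{z}ewski~\cite{DOR19} solved the problem in polynomial time for each fixed $w$. Kant\'e, Paul, and Thilikos~\cite{KPT22} showed that it is fixed parameter tractable. Their main theorem solves it in $2^{O(k(w+\log k))}\cdot n$ time when a path-decomposition of width $k$ is given. With F\"urer's algorithm for pathwidth~\cite{Fur16}, this gives $2^{O(w^2)}\cdot n$ time. To our knowledge these bounds have not been improved.

\paragraph{The typical sequence technique.}
The algorithm of~\cite{KPT22} uses the typical sequences of Bodlaender and Kloks~\cite{BK96} and of Lagergren and Arnborg~\cite{LA91}. It leaves two questions.

The first concerns treewidth. For ordinary pathwidth the technique works on tree-decompositions, and it gives a polynomial time algorithm for graphs of bounded treewidth~\cite{BK96}. The algorithm of~\cite{KPT22} works on path-decompositions, whose width is never below $(\cpw(G)-1)/2$. For computing $\cpw(G)$ on graphs of bounded treewidth, its bound is therefore only $n^{O(\log n)}$. Connected searching was known to be polynomial on trees~\cite{BFF12} and {\sf NP}-hard on weighted trees~\cite{Der11}. A recent preprint~\cite{CI26} shows that pathwidth is {\sf W}[1]-hard when parameterized by treewidth, and the universal vertex transfers this to connected pathwidth.

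The second question is whether the quadratic exponent belongs to the problem or only to the technique. We know of no earlier result that excludes even a $2^{O(w)}\cdot n$ time algorithm.

\paragraph{Our results.}
We answer both questions. First, the width of the given path-decomposition can be replaced by the treewidth, which is never larger.

\begin{theorem}\label{th:algo}
There is an algorithm that, given an $n$-vertex connected graph $G$ and an integer $w\geq1$, outputs a connected path-decomposition of $G$ of width at most $w$, or correctly reports that there is none, in $2^{O(wt)}\cdot n$ time, where $t\geq1$ is the treewidth of $G$. In particular, a connected path-decomposition of minimum width can be found in $n^{O(t^2)}$ time.
\end{theorem}

Second, these bounds are tight. The Exponential Time Hypothesis (ETH)~\cite{IP01} states that, for some $\delta>0$, 3-SAT on $N$ variables cannot be solved in $O(2^{\delta N})$ time.

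\begin{theorem}\label{th:lower}
If ETH holds, then there are constants $\varepsilon>0$ and $t_0$ with the following property. Let $\tau$ be a polynomial time computable integer function with $t_0\leq\tau(w)\leq w$ and $\tau(w+1)\leq2\tau(w)$ for all large $w$. Then no algorithm decides, for all large $w$ and all $n$-vertex connected graphs $G$ of treewidth at most $t=\tau(w)$, whether $\cpw(G)\leq w$ in time
\[O\big(2^{\varepsilon wt}\cdot n^{\varepsilon\min\{w,t^2\}}\big).\]
In particular, under ETH, whether $\cpw(G)\leq w$ cannot be decided in $2^{o(w^2)}\cdot n^{o(w)}$ time, nor in $f(t)\cdot n^{o(t^2)}$ time on graphs of treewidth $t$, for any function $f$.
\end{theorem}

So the $2^{O(w^2)}\cdot n$ bound of~\cite{KPT22} is optimal as a function of $w$ alone. The proof depends on the connectivity demand and gives no bound for ordinary pathwidth.

\paragraph{Our techniques.}
The algorithm follows the scheme of~\cite{BK96,KPT22}, with a different treatment of connectivity. All prefixes of a vertex ordering are connected exactly when every vertex but the first has an earlier neighbor; such connected layouts are used by Adler, Paul, and Thilikos~\cite{APT21}. This condition is local. One bit per boundary vertex and one further bit can therefore replace the sequences of partitions of~\cite{KPT22}, and two partial solutions become easy to join.

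Most of the work is in the lower bound. Its basic gadget is a \emph{diode}, which turns the factor $2$ mentioned above into a direction. Take a binary tree of height $d$ whose leaves have a common neighbor. From that neighbor, about $d/2$ searchers clean the tree. From the root, $d$ searchers are needed just to reach a leaf. Diodes let us impose precedence constraints of type {\sc and} and of type {\sc or} on a layout. Pendant graphs of prescribed pathwidth let us cap the number of searchers in use at chosen moments. A similar budget device is used for cutwidth in~\cite{CI26}.

We then store an assignment of $\Theta(wt)$ variables with $O(w)$ searchers. To pass an {\sc or} constraint, the search has to enter one of $2^{\Theta(t)}$ parallel branches. A single searcher stays in that branch and records $\Theta(t)$ bits. Two such records are compared by running their branches side by side under tight caps. As in~\cite{LMS18}, the assignment is passed along a chain of rounds, with one round for each clause.

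\paragraph{Consequences for graph searching and obstructions.}
The monotone connected node search number of $G$ is $\cpw(G)+1$ (see~\cite{Der12,KPT22}), so both theorems apply to it. Connected pathwidth does not increase when an edge is contracted~\cite{APT21}. Let $\mathcal{Z}_w$ be the set of contraction-minimal connected graphs of connected pathwidth greater than $w$. Its finiteness is left open in~\cite{KPT22}. The analogous set is finite for connected mixed search with two searchers~\cite{BGTZ16}, and infinite for connected treewidth two~\cite{APT21}. Diodes give a short answer.

\begin{theorem}\label{th:obs}
For every $w\geq10$, the set $\mathcal{Z}_w$ is infinite.
\end{theorem}

%--------------------------------------------------------------------
\section{Preliminaries and definitions}

\paragraph{Sequences.}
We write $[\ell]=\{1,\dots,\ell\}$ and use $\circ$ for concatenation. An \emph{extension} of a sequence is obtained by replacing each entry with one or more consecutive copies of it. A sequence has at most $2^m$ extensions of length at most $m$. Integer sequences of equal length are compared entry by entry.

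\paragraph{Graphs and tree-decompositions.}
Graphs are finite and simple, and bags may be empty. A \emph{tree-decomposition} is defined like a path-decomposition, with bags indexed by the nodes of a tree and with subtrees as traces. The \emph{treewidth} $\tw(G)$ is the least width of one. Every clique lies in a bag. Hence gluing two graphs along a clique gives a graph whose treewidth is the larger of their treewidths.

A rooted tree-decomposition with bags $B_x$ is \emph{nice} if the root and the leaves have empty bags and each non-leaf node $x$ is of one of three kinds. An \emph{insertion} node has one child $y$, with $B_x=B_y\cup\{v\}$ for some $v\notin B_y$. A \emph{forget} node has one child $y$, with $B_x=B_y\setminus\{v\}$ for some $v\in B_y$. A \emph{join} node has two children $y,z$, with $B_x=B_y=B_z$. We use Korhonen's algorithm~\cite{Kor21}, followed by the standard conversion to nice form~\cite[Chapter~7]{CFK15}.

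\begin{lemma}[\cite{Kor21,CFK15}]\label{lem:approx}
Given an $n$-vertex graph $G$ and $j\geq1$, one can in $2^{O(j)}\cdot n$ time either conclude that $\tw(G)>j$, or find a nice tree-decomposition of width at most $2j+1$ with $O(jn)$ nodes.
\end{lemma}

\subsection{Connected pathwidth}

In a path-decomposition, let $\first(v)$ be the least index in the trace of $v$. The vertex $v$ is \emph{supported} if it has a neighbor $u$ with $\first(u)<\first(v)$.

A \emph{layout} of $G$ is a linear order $<$ on $V(G)$. It is \emph{connected} if every vertex but the first has an earlier neighbor. We put
\[\partial_G(v)=\{u<v\mid u\text{ has a neighbor }u'\geq v\}\]
and call $|\partial_G(v)|$ the \emph{load} of $v$. We omit the subscript when the graph is clear. The sets $\partial(v)\cup\{v\}$, in the order of the layout, form the \emph{associated} path-decomposition. The next fact will be used often.

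\begin{observation}\label{obs:cross}
A connected subgraph that has a vertex $u<v$ and a vertex $u'\geq v$ meets $\partial(v)$.
\end{observation}

\begin{lemma}\label{lem:equiv}
For a connected graph $G$, the following are equivalent:
\begin{enumerate}[nosep]
\item $\cpw(G)\leq w$;
\item $G$ has a connected layout with all loads at most $w$;
\item $G$ has a path-decomposition of width at most $w$ with at most one unsupported vertex.
\end{enumerate}
A decomposition as in (3) is connected once its empty bags are deleted.
\end{lemma}

\begin{proof}
For a path-decomposition $\langle A_1,\dots,A_\ell\rangle$, write $V_i=A_1\cup\dots\cup A_i$ and $V_0=\emptyset$. If it is connected, we can list the sets $V_i\setminus V_{i-1}$ in turn so that the resulting layout is connected. Let $v\in V_i\setminus V_{i-1}$. A vertex of $\partial(v)$ lies in a bag of index at most $i$ and in one of index at least $i$. So $\partial(v)\cup\{v\}\subseteq A_i$, and (1) implies (2). The associated path-decomposition shows that (2) implies (3). Under (3), moving repeatedly from a vertex of $V_i$ to a neighbor that supports it leads, inside $V_i$, to the unique unsupported vertex. So every non-empty $V_i$ induces a connected subgraph.
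\end{proof}

\subsection{Integer sequences}

The \emph{typical sequence} $\tseq(\alpha)$ of an integer sequence $\alpha=\langle a_1,\dots,a_\ell\rangle$ is the subsequence left when two rules have been applied exhaustively. The first deletes one of two equal consecutive entries. The second deletes all entries strictly between two positions $i$ and $j$, provided that their values lie between $a_i$ and $a_j$. It can be computed in polynomial time.

\begin{lemma}[\cite{BK96}; see also {\cite[Section 2.2]{KPT22}}]\label{lem:typical}
There are at most $\frac83\cdot4^K$ typical sequences with entries in $\{0,\dots,K\}$, and each has length at most $2K+1$. For every integer sequence $\alpha$, there are extensions $\alpha'$ and $\alpha''$ of $\tseq(\alpha)$ with $\alpha'\leq\alpha\leq\alpha''$.
\end{lemma}

%--------------------------------------------------------------------
\section{Boundaried sequences}

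We use the boundaried sequences of~\cite{KPT22} without their partition component.

\begin{definition}[$B$-sequence]
Let $B$ be a finite set. A \emph{$B$-sequence} is a non-empty sequence $\sfS=\langle(X_1,a_1),\dots,(X_\ell,a_\ell)\rangle$, with $X_i\subseteq B$ and integers $a_i\geq0$, in which each $v\in B$ belongs to the sets $X_i$ of a non-empty interval of indices. This interval is the \emph{trace} of $v$, and $\first(v)$ is its least element. The \emph{cost} of $\sfS$ is $\max_i(|X_i|+a_i)$.
\end{definition}

\subsection{Representatives and domination}

We write $\sfS\leq\sfT$ if $\sfS$ and $\sfT$ have the same sequence of sets and each integer of $\sfS$ is at most the corresponding integer of $\sfT$. We say that $\sfS$ \emph{dominates} $\sfT$, written $\sfS\sqsubseteq\sfT$, if $\sfS^*\leq\sfT$ for some extension $\sfS^*$ of $\sfS$. Making the same duplications on both sides preserves $\leq$, so $\sqsubseteq$ is transitive.

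A \emph{run} of $\sfS$ is a maximal interval of indices on which $X_i$ is constant. The \emph{representative} $\rep(\sfS)$ is the subsequence of $\sfS$ obtained by reducing the integers of each run to their typical sequence.

\begin{lemma}\label{lem:rep}
For every $B$-sequence $\sfS$, there are extensions $\sfR'$ and $\sfR''$ of $\rep(\sfS)$ with $\sfR'\leq\sfS\leq\sfR''$. If $|B|\leq k+1$, then the $B$-sequences of cost at most $w+1$ have $2^{O(k(w+\log k))}$ different representatives, each of length $O(kw)$.
\end{lemma}

\begin{proof}
Each element of $B$ enters once and leaves at most once, so there are at most $2k+3$ runs. The sets of the runs are determined by the number of runs and by the first and last run of each element. This leaves at most $(2k+3)^{2k+3}$ choices. Now apply Lemma~\ref{lem:typical} to each run.
\end{proof}

\subsection{Operations on $B$-sequences}

The \emph{projection} of $\sfS$ along $v\in B$ replaces every entry $(X,a)$ with $v\in X$ by $(X\setminus\{v\},a+1)$. An \emph{insertion} of $v\notin B$ adds $v$ to the sets of a non-empty interval of indices. If $\sfS$ and $\sfT$ have the same sequence of sets, their \emph{sum} $\sfS+\sfT$ has these sets and the sums of the corresponding integers. All three operations preserve $\leq$, provided that an insertion uses the same interval on both sides.

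%--------------------------------------------------------------------
\section{Computing the connected pathwidth}

In this section we fix $w$, a connected graph $G$, and a nice tree-decomposition of $G$ of width at most $k$ with $O(kn)$ nodes. For a node $x$, let $F_x$ be the set of vertices that occur in bags below $x$ but not in $B_x$. Let $G_x$ be the graph on $B_x\cup F_x$ formed by all edges of $G$ with an end in $F_x$. At the root, $G_x=G$.

\subsection{Encoding a path-decomposition}

A \emph{state} at $x$ is a triple $(\sfS,D,e)$, where $\sfS$ is a $B_x$-sequence, $D\subseteq B_x$, and $e\geq0$ is an integer. We read the integers of $\sfS$ as allowances for the vertices of $F_x$.

\begin{definition}[Realization]
Let $\sfS=\langle(X_1,a_1),\dots,(X_\ell,a_\ell)\rangle$. Consider possibly empty lists $\omega_1,\dots,\omega_\ell$ of \emph{moves} $+v$ and $-v$, for $v\in F_x$, whose concatenation contains each move once, with $+v$ before $-v$. The moves add $v$ to, and remove $v$ from, a set $Y$ that is initially empty. For $i=1,\dots,\ell$, write down the bag $X_i\cup Y$ once before executing $\omega_i$ and once after each of its moves. These bags form \emph{block} $i$. The lists \emph{realize} the state $(\sfS,D,e)$ if
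\begin{enumerate}[nosep]
\item $|Y|\leq a_i$ in every bag of block $i$;
\item the bags form a path-decomposition of $G_x$ in which all vertices of $D$ are supported and at most $e$ vertices of $F_x$ are unsupported.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:transfer}
A realization of $(\sfS,D,e)$ yields one of $(\sfS^*,D,e)$, for any extension $\sfS^*$ of $\sfS$, by adding empty lists. It yields one of $(\rep(\sfS),D,e)$ by concatenating consecutive lists.
\end{lemma}

\begin{proof}
For the first claim, give each list to the first copy of its entry and give empty lists to the other copies. This only repeats the last bag of a block. For the second, Lemma~\ref{lem:rep} gives an extension $\sfR''\geq\sfS$ of $\rep(\sfS)$, and the same lists realize $(\sfR'',D,e)$. Concatenate the lists of the copies of each entry of $\rep(\sfS)$. This only deletes bags that repeat the preceding bag.
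\end{proof}

\subsection{Forget, Insertion, and Join Routines}

We compute a set $\cD_x$ of states for each node $x$. At a leaf, its only member is $(\langle(\emptyset,0)\rangle,\emptyset,0)$. At the other nodes we first generate \emph{candidates}.

\paragraph{Forget Routine.}
Here $B_x=B_y\setminus\{v\}$, and $G_x$ is $G_y$ with the edges of $G$ between $v$ and $B_x$ added. Consider each $(\sfS,D,e)\in\cD_y$ such that every new edge lies in a set of $\sfS$. Obtain $D'$ from $D$ by adding each end $b$ of a new edge $ab$ with $\first(a)<\first(b)$ in $\sfS$. The candidate is $(\sfC,D'\setminus\{v\},e')$, where $\sfC$ is the projection of $\sfS$ along $v$, and where $e'=e$ if $v\in D'$ and $e'=e+1$ otherwise.

\paragraph{Insertion Routine.}
Here $B_x=B_y\cup\{v\}$, and $G_x$ is $G_y$ with the isolated vertex $v$ added. For each $(\sfS,D,e)\in\cD_y$, the candidates are all states $(\sfC,D,e)$ where $\sfC$ arises from $\sfS$ by at most two duplications of entries followed by an insertion of $v$.

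\paragraph{Join Routine.}
Here $G_x=G_y\cup G_z$ and $F_y\cap F_z=\emptyset$. For each $(\sfS,D,e)\in\cD_y$ and $(\sfT,D',e')\in\cD_z$, the candidates are all states $(\sfS^*+\sfT^*,D\cup D',e+e')$, where $\sfS^*$ and $\sfT^*$ are extensions of $\sfS$ and $\sfT$ that have the same sequence of sets and length at most $|\sfS|+|\sfT|$.

\medskip
In all three cases, $\cD_x$ consists of the states $(\rep(\sfC),D,e)$ for the candidates $(\sfC,D,e)$ that have cost at most $w+1$ and $e\leq1$.

\begin{proposition}[Completeness]\label{prop:dp-complete}
If $\cpw(G)\leq w$, then $\cD_x\neq\emptyset$ at the root $x$.
\end{proposition}

\begin{proof}
Take $\langle A_1,\dots,A_\ell\rangle$ as in Lemma~\ref{lem:equiv}(3). For a node $x$, restrict its bags to $V(G_x)$. In this path-decomposition of $G_x$, let $D_x$ be the set of supported vertices of $B_x$, and let $e_x$ be the number of unsupported vertices of $F_x$. Since $G_x$ contains all edges at $F_x$, we have $e_x\leq1$. Let $\sfS_x$ be the sequence of the pairs $(A_i\cap B_x,|A_i\cap F_x|)$ for $i\in[\ell]$. Its cost is at most $w+1$.

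We show by induction that $\cD_x$ contains a state $(\sfR_x,D_x,e_x)$ with $\sfR_x\sqsubseteq\sfS_x$. This is clear at the leaves. Elsewhere it suffices to find a candidate $(\sfC,D_x,e_x)$ with $\sfC\sqsubseteq\sfS_x$, because this candidate is kept and $\rep(\sfC)\sqsubseteq\sfC$. For each child $y$ of $x$, fix an extension $\sfR_y^*\leq\sfS_y$ of $\sfR_y$.

At a forget node, $\sfR_y$ and $\sfS_y$ have the same sets up to repetition. So the state of $\sfR_y$ passes the test on the new edges, and the routine computes $D_x$ and $e_x$. The projection of $\sfS_y$ is $\sfS_x$, and projection commutes with duplication. Hence the projection of $\sfR_y$ dominates $\sfS_x$.

At an insertion node, insert $v$ into $\sfR_y^*$ along its trace in $\sfS_x$. The result $\sfC^*$ satisfies $\sfC^*\leq\sfS_x$. The copies of each entry of $\sfR_y$ occupy an interval of indices. Cutting these intervals at the two ends of the trace creates at most two more intervals. Keeping one entry of $\sfC^*$ from each interval gives a candidate sequence $\sfC$, and $\sfC^*$ is an extension of it.

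At a join node, $\sfR_y^*+\sfR_z^*\leq\sfS_y+\sfS_z=\sfS_x$, while $D_x=D_y\cup D_z$ and $e_x=e_y+e_z$. Each $i\in[\ell]$ determines a pair of indices, one in $\sfR_y$ and one in $\sfR_z$, and both are non-decreasing in $i$. So at most $|\sfR_y|+|\sfR_z|$ pairs occur, each on an interval. Keeping one entry from each interval gives the required candidate.
\end{proof}

\begin{proposition}[Soundness]\label{prop:dp-sound}
Every state in $\cD_x$ has a realization. It can be obtained from realizations of the states that produced it by $(k+w)^{O(1)}$ operations on linked lists.
\end{proposition}

\begin{proof}
At a leaf, take one empty list. Elsewhere, by Lemma~\ref{lem:transfer}, it suffices to realize each candidate, and we may start from realizations of the extensions used to form it.

At a forget node, let $[p,q]$ be the trace of $v$. Put $+v$ at the front of $\omega_p$ and $-v$ at the end of $\omega_q$. The allowances of blocks $p,\dots,q$ have grown by one, so they are respected. The new sequence of bags is the old one with two additions. The first bag containing $v$ is now preceded by a copy without $v$, and the last bag containing $v$ is followed by a copy without $v$. Every strict inequality between first occurrences is preserved. The test ensures that the new edges lie in bags, and all vertices of $D'$ are supported.

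At an insertion node, the same lists work.

At a join node, let $\omega_i$ and $\omega_i'$ be the lists for $\sfS^*$ and $\sfT^*$, and use $\omega_i\circ\omega_i'$. The allowances add up. Restricted to $V(G_y)$, or to $V(G_z)$, the new sequence of bags is the old one with some bags repeated. So all edges lie in bags, and supported vertices remain supported.
\end{proof}

\subsection{The dynamic programming algorithm}

\begin{proof}[Proof of Theorem~\ref{th:algo}]
Run the algorithm of Lemma~\ref{lem:approx} for $j=1,\dots,w$ until it returns a decomposition. If it never does, then $\cpw(G)\geq\tw(G)>w$. Otherwise we have a nice tree-decomposition of width $k\leq2\min\{t,w\}+1$. Compute the sets $\cD_x$ from the leaves to the root. By Lemma~\ref{lem:rep}, each has $2^{O(k(w+\log k))}=2^{O(wt)}$ members. A state, or a pair of states, gives $2^{O(kw)}$ candidates. The total time is therefore $2^{O(wt)}\cdot n$.

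If the set at the root is empty, then $\cpw(G)>w$ by Proposition~\ref{prop:dp-complete}. Otherwise, pick one of its states and trace back one derivation of it. Proposition~\ref{prop:dp-sound} builds a realization in $(k+w)^{O(1)}\cdot n$ time. Its $O(n+w)$ bags form a path-decomposition of $G$ of width at most $w$ with at most one unsupported vertex. By Lemma~\ref{lem:equiv}, deleting the empty bags gives the desired output.

For the last claim, try $w=1,2,\dots$ in turn. We have $\pw(G)=O(t\log n)$~\cite{KS93} and $\cpw(G)\leq2\pw(G)+1$~\cite{Der12}. So we stop at some $w=O(t\log n)$, after $n^{O(t^2)}$ time.
\end{proof}

%--------------------------------------------------------------------
\section{Capped layouts}\label{sec:capped}

The lower bound passes through the following layout problem. In this section we show that connected pathwidth can express it.

\begin{definition}[System]
An \emph{$L$-system} is a connected graph $H$ with a \emph{root} $\rho$, in which each other vertex has a non-empty set of neighbors called its \emph{predecessors}, and is declared an \emph{or-vertex} or an \emph{and-vertex}. An and-vertex $v$ has at most two predecessors and has a \emph{cap} $\capp(v)\in\{0,\dots,L\}$. A layout of $H$ is \emph{feasible} if
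\begin{enumerate}[nosep]
\item each or-vertex comes after at least one of its predecessors;
\item each and-vertex $v$ comes after all its predecessors and has load at most $\capp(v)$.
\end{enumerate}
\end{definition}

A feasible layout necessarily starts with $\rho$. Throughout the section we fix integers $L\geq0$, $r\geq1$, and $w$ with
\begin{equation}\label{eq:w}
w\geq2L+8r+2.
\end{equation}
The parameter $r$ trades the treewidth of the gadgets against their size. For a tree $T$, the graph $T[r]$ has a clique $K_x$ of $r$ vertices for each node $x$, and all edges between $K_x$ and $K_{x'}$ for each edge $xx'$ of $T$. Its treewidth is at most $2r-1$.

\subsection{Pads and diodes}

\begin{lemma}\label{lem:pad}
For every $h\geq r$ there is a graph $\Gamma_h$ with at most $r3^{h/r}$ vertices, treewidth at most $3r$, and pathwidth at most $h-1$, that has the following property. If a vertex $a$ of a graph $G$ is adjacent to all vertices of a copy of $\Gamma_h$, then every path-decomposition of $G$ has a bag containing $a$ and at least $h$ vertices of this copy.
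\end{lemma}

\begin{proof}
Write $h=r(d+1)+s$ with $0\leq s<r$, and let $T$ be the complete ternary tree of height $d$. It is classical that $\pw(T)=d$ (see~\cite{EST94}). For the upper bound, concatenate decompositions of the three subtrees and add the root to every bag. For the lower bound, each subtree has by induction $d$ nodes in one bag, and the middle one of these three bags also meets the rest of the tree, which is connected.

Let $\Gamma_h$ be $T[r]$ together with a set $U$ of $s$ universal vertices. The three upper bounds follow. In $G$, the set $K_x\cup U\cup\{a\}$ is a clique for each node $x$, and so is the union of two such sets for adjacent nodes. Hence replacing each bag $A$ by $\{x\mid K_x\cup U\cup\{a\}\subseteq A\}$ gives a path-decomposition of $T$. One of its bags has at least $d+1$ nodes.
\end{proof}

To attach a \emph{pad} $\Gamma_h$ to a vertex $a$ is to add a new copy of $\Gamma_h$ and join all its vertices to $a$.

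\begin{definition}[Diode]
Let $T_j$ be the complete binary tree of height $j$ with each edge subdivided $w+1$ times. Let $d$ be the least even integer with $rd>w$, so that $rd\leq w+2r$, and let $\Delta=T_d[r]$. The vertices in the cliques of the leaves are the \emph{entries} of $\Delta$, and those in the clique of the root are its \emph{exits}. A \emph{diode from $a$ to $b$} is a new copy of $\Delta$ whose entries are joined to $a$, whose exits are joined to $b$, and which has no other edge to the rest of the graph.
\end{definition}

\begin{lemma}\label{lem:forward}
The graph $\Delta$ has a path-decomposition with bags of size at most $w/2+4r$ in which every vertex that is not an entry is supported.
\end{lemma}

\begin{proof}
We build by induction a layout of $T_j$ with three properties. All loads are at most $j/2+2$. Every node that is not a leaf has an earlier neighbor. No node before the root has a neighbor after the root.

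The single node of $T_0$ counts as a leaf. For $j\geq1$, list in order the nodes of a path $Q$ that joins two leaves through the root. Each node $x$ of $Q$ of degree three is joined by a subdivided edge to the root $x'$ of a copy of some $T_{j'}$ with $j'\leq j-2$. Insert the layout of this copy right after $x$. Right after $x'$, insert the inner nodes of the subdivided edge, going from $x'$ towards $x$. The nodes of $Q$ have load at most $1$. The inserted inner nodes have load at most $3$, and they exist only if $j\geq2$. The load of a node in a copy of $T_{j'}$ grows by at most $1$, due to $x$. All three properties follow.

Now take the path-decomposition associated with the layout of $T_d$ and replace each node by its clique. The bags have size at most $r(d/2+3)\leq w/2+4r$.
\end{proof}

We use Lemma~\ref{lem:forward} as follows. Suppose that we are writing a path-decomposition from left to right, and that we keep a current set $A$ of vertices from the last bag. Consider a diode from $a\in A$ to a vertex $b$ that is in $A$ or has not yet appeared. To \emph{sweep} it, write the bags of Lemma~\ref{lem:forward} with $A$ added to each. If $b$ is new, write the first bag that contains the exits twice, and put $b$ in $A$ from the second copy on. All edges at the diode lie in these bags. All its vertices are supported, and so is $b$ if it is new. If $|A\cup\{b\}|\leq L+2$, then by~\eqref{eq:w} the bags have size at most
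\begin{equation}\label{eq:sweep}
L+2+w/2+4r\leq w+1.
\end{equation}
In the other direction a diode cannot be crossed.

\begin{lemma}\label{lem:backward}
Let $G$ contain a diode from $a$ to $b$. Consider a connected layout of $G$ with loads at most $w$ whose first vertex is not in the diode. Then $a$ precedes all entries. Moreover, if some exit precedes $b$, then $a<b$.
\end{lemma}

\begin{proof}
Let $y$ be the first entry, and suppose that $y<a$. Move repeatedly from $y$ to an earlier neighbor, until the first vertex of the layout is reached. This walk avoids $a$, so it leaves the diode through an exit. Let $Q$ be the path of $T_d$ from the root to the leaf whose clique contains $y$. The clique of every inner node of $Q$ thus has a vertex before $y$.

The path $Q$ consists of $d$ subdivided edges, numbered from the root. Each has $w+1$ inner nodes, while $|\partial(y)|\leq w$. So the $i$-th has an inner node $x_i$ whose clique avoids $\partial(y)$. By Observation~\ref{obs:cross}, this whole clique precedes $y$. Let $Q_i$ be a path of $T_d$ from $x_i$ down to a leaf that, if $i<d$, leaves $Q$ at the first branching node. The paths $Q_1,\dots,Q_d$ are disjoint. Each gives $r$ disjoint paths in the diode from $K_{x_i}$ to entries, and no entry precedes $y$. All these paths meet $\partial(y)$. So $|\partial(y)|\geq rd>w$, a contradiction.

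If an exit precedes $b$, the same kind of walk from that exit avoids $b$. It must therefore pass through $a$, and so $a<b$.
\end{proof}

\subsection{Encoding a system}

To \emph{link} two vertices $a$ and $b$ is to add a new vertex $m$, a diode from $a$ to $m$, and a diode from $b$ to $m$. Informally, a link has to be guarded like an edge, but neither end can be reached through it.

Given an $L$-system $H$, we build a connected graph $G(H)$. Start with the vertices of $H$, without edges, and a new vertex $\rho_0$.
\begin{enumerate}
\item Add a diode from $\rho_0$ to $\rho$.
\item Link the two ends of each edge of $H$.
\item For each or-vertex $v$, add a diode from each predecessor of $v$ to $v$.
\item For each and-vertex $v$, with predecessors $u$ and $u'$ (possibly $u=u'$), add new vertices $v_1,\dots,v_{2w+2}$ and the path $v_1v_2\cdots v_{2w+2}v$. Add a diode from $u$ to $v_1$. Link $u'$ to each of $v_1,\dots,v_{w+1}$. Attach a pad $\Gamma_{w-\capp(v)}$ to each of $v_{w+2},\dots,v_{2w+2}$.
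\end{enumerate}
The pads exist because $w-L\geq r$. For an and-vertex $v$, the \emph{wall} $W_v$ consists of the path in step~4, including $v$, and its pads. For the other vertices of $H$, let $W_v=\{v\}$.

\begin{lemma}\label{lem:size}
We have $\tw(G(H))\leq\max\{2\tw(H)+1,\,3r+1\}$. The size of $G(H)$ and the time to build it are at most $(w|V(H)|)^{O(1)}\cdot2^{O(w/r)}$.
\end{lemma}

\begin{proof}
There are $O(w|V(H)|^2)$ diodes and pads, each with $w^{O(1)}2^{O(w/r)}$ vertices. This gives the second claim.

Let $H^+$ be $H$ with the two predecessors of each and-vertex made adjacent. In a tree-decomposition of $H$, add $u'$ to every bag that originally contains the and-vertex $v$. This shows that $\tw(H^+)\leq2\tw(H)+1$. We obtain a supergraph of $G(H)$ by gluing graphs to $H^+$ along cliques, in this order:
the edge $\rho_0\rho$; each path $v_1\cdots v_{2w+2}$ with $u,u',v$ added as universal vertices; a triangle $abm$ for each link; each diode with its two ends added as universal vertices; and each pad with its vertex of attachment. Each of these graphs has treewidth at most $3r+1$.
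\end{proof}

\begin{proposition}[Completeness]\label{prop:sys-complete}
If $H$ has a feasible layout with all loads at most $L$, then $\cpw(G(H))\leq w$.
\end{proposition}

\begin{proof}
We write a path-decomposition in which only $\rho_0$ is unsupported. To sweep a link between two vertices of the current set $A$, we sweep its two diodes and then remove its middle vertex from $A$.

Write the bag $A=\{\rho_0\}$, sweep the diode to $\rho$, and remove $\rho_0$. Then treat the vertices $v\neq\rho$ of $H$ in the order of the layout. When we begin to treat $v$, we have $A=\partial_H(v)$. In particular $A$ contains all earlier neighbors of $v$ in $H$.

If $v$ is an or-vertex, sweep the diode to $v$ from an earlier predecessor. If $v$ is an and-vertex, sweep the diode from $u$ to $v_1$, and then do the following for $i=1,\dots,2w+2$. If $v_i$ has a link, sweep it. If it has a pad, write a decomposition of the pad with bags of size at most $w-\capp(v)$, with $A$ added to each bag. Then add the next vertex of the path to $A$, write the bag $A$, and remove $v_i$.

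In both cases we now have $A=\partial_H(v)\cup\{v\}$. Sweep all remaining links and diodes between $v$ and earlier vertices of $H$, in either direction. Finally, remove from $A$ the vertices that have no neighbor in $H$ after $v$.

Every edge is covered, and each new vertex is supported. We always have $|A|\leq L+2$, so~\eqref{eq:sweep} applies to all sweeps. A bag that meets a pad of $W_v$ has size at most $|\partial_H(v)|+1+w-\capp(v)\leq w+1$. Lemma~\ref{lem:equiv} completes the proof.
\end{proof}

\begin{proposition}[Soundness]\label{prop:sys-sound}
If $\cpw(G(H))\leq w$, then $H$ has a feasible layout.
\end{proposition}

\begin{proof}
Let $<$ be a connected layout of $G=G(H)$ with loads at most $w$. If its first vertex is not in the diode from $\rho_0$, then $\rho_0$ precedes all its neighbors by Lemma~\ref{lem:backward}, and so $\rho_0$ is first. In either case, Lemma~\ref{lem:backward} applies to all other diodes, and every pad comes after the vertex it is attached to.

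Let $a\neq\rho$ be a vertex of $H$ or of the path of a wall. It has an earlier neighbor. By the above, this neighbor is either next to $a$ on such a path, or an exit of a diode from some $a'$ to $a$. In the latter case $a'<a$. It follows that each or-vertex comes after one of its predecessors. For an and-vertex $v$, going backwards along its path gives
\[u<v_1<v_2<\dots<v_{2w+2}<v.\]
We also have $u'<v_{w+2}$. Otherwise, for each $i\leq w+1$, the set $\partial_G(v_{w+2})$ would contain $v_i$ or an inner vertex of the link between $v_i$ and $u'$. That would be $w+1$ distinct vertices.

We next choose a vertex $\mu(v)\in W_v$ at which the cap of $v$ is enforced. For $i\geq w+2$, let $Z_i$ consist of $v_i$ and its pad. One of these $w+1$ disjoint connected sets, say $Z_i$, avoids $\partial_G(v)$. As $v_i<v$, all of $Z_i$ precedes $v$. By Lemma~\ref{lem:pad}, some bag $\partial_G(y)\cup\{y\}$ contains at least $w-\capp(v)+1$ vertices of $Z_i$. Let $\mu(v)$ be the first such $y$. It belongs to $Z_i$, since the preceding bag contains $\partial_G(y)$. Therefore
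\begin{equation}\label{eq:mu}
u,u'<\mu(v)<v\qquad\text{and}\qquad|\partial_G(\mu(v))\setminus W_v|\leq\capp(v).
\end{equation}
For the other vertices of $H$, put $\mu(v)=v$.

Order $V(H)$ by the positions of the vertices $\mu(v)$. Since always $\mu(x)\leq x$, this layout respects the predecessor conditions. Let $v$ be an and-vertex and let $x\in\partial_H(v)$. Then $x$ has a neighbor $x'$ in $H$ with
\[\mu(x)<\mu(v)\leq\mu(x')\leq x'.\]
By Observation~\ref{obs:cross}, $\partial_G(\mu(v))$ contains a vertex of $W_x$ or an inner vertex of the link between $x$ and $x'$. Since $x'\notin\partial_H(v)$, different choices of $x$ give different vertices, and none of them is in $W_v$. By~\eqref{eq:mu}, $|\partial_H(v)|\leq\capp(v)$.
\end{proof}

\subsection{Contraction obstructions}

\begin{proof}[Proof of Theorem~\ref{th:obs}]
Take $L=0$ and $r=1$, so that~\eqref{eq:w} holds. Let $G_N$ consist of three vertices $a,a',b$, of $N$ diodes from $a$ to $b$, and of one diode from $a'$ to $b$.

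Suppose that $G_N$ has a connected layout with loads at most $w$. For one of $a$ and $a'$, the first vertex is neither this vertex nor in a diode from it. By Lemma~\ref{lem:backward} this vertex has no earlier neighbor, a contradiction. So $\cpw(G_N)>w$. On the other hand, $\cpw(G_N+ab)\leq w$. Indeed, we can start at $a'$, sweep its diode, remove $a'$, add $a$ (which $b$ now supports), and sweep the other diodes.

Contract edges of $G_N$ for as long as the connected pathwidth stays above $w$. We reach a graph $Z\in\mathcal{Z}_w$, whose vertices correspond to the parts of a partition of $V(G_N)$ into connected sets. A part that contains neither $a$ nor $b$ meets at most one of the $N$ diodes. If $|V(Z)|<N$, then one of these diodes is therefore covered by the parts of $a$ and $b$. So these two parts are equal or adjacent. But then $Z$ is also a contraction of $G_N+ab$, and $\cpw(Z)\leq w$. Hence $|V(Z)|\geq N$, and $N$ was arbitrary.
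\end{proof}

%--------------------------------------------------------------------
\section{Bounding the running time from below}

\subsection{Encoding a formula}

Let $p,q\geq1$, and let $\varphi$ be a CNF formula on $pq^2$ variables with non-empty clauses $C_1,\dots,C_M$. We build an $O(pq)$-system $H_\varphi$ of treewidth $O(q)$.

Split the variables into groups of size $q$, indexed by $(i,s)\in[q]\times[p]$. For an assignment $\sigma\in\{0,1\}^q$ of a group, with complement $\bar\sigma$, put $\sigma^+=\sigma\circ\bar\sigma$ and $\sigma^-=\bar\sigma\circ\sigma$. Then
\begin{equation}\label{eq:code}
\sigma\neq\pi\quad\Longleftrightarrow\quad\sigma^-_\ell=\pi^+_\ell=1\ \text{ for some }\ell\in[2q].
\end{equation}
The system has \emph{rounds} $1,\dots,M$, each holding one assignment of all variables, and \emph{stages} $0,\dots,M$. Stage $j$ compares rounds $j$ and $j+1$ and checks the clause $C_j$. Set
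\[\gamma=2pq+q+4,\qquad\beta=2\gamma+2pq+4q+3,\qquad L=2\gamma+\beta+2pq+2p(4q+3).\]
Then $\gamma\leq7pq$, $\beta\leq23pq$, and $L\leq53pq$.

\paragraph{Vertices.}
Stage $j$ has \emph{ballast} vertices $b_{j,1},\dots,b_{j,\beta}$ and a \emph{frame} $R_j$ of $\gamma$ vertices. The frame consists of $a_{j,0},\dots,a_{j,q}$, of $z_j,y_j,f_j$, and of the \emph{signals} $g^+_{j,i,s}$ and $g^-_{j,i,s}$ for $(i,s)\in[q]\times[p]$. We use $g^\pm_{j,i,0}$ as other names for $a_{j,i-1}$. There is one further vertex $f_{M+1}$. The root is $b_{0,1}$.

Round $j$ has a \emph{cell} $(j,i,s)$ for each group $(i,s)$. The cells $(j,i,1),\dots,(j,i,p)$ form its $i$-th \emph{register}. A cell has one \emph{branch} for each assignment $\sigma$ of its group. A branch consists of $4q+3$ vertices, which we denote, in order, by
\[u^+_1,\dots,u^+_{2q},\ m^+,\ u^-_1,\dots,u^-_{2q},\ m^-,\ o.\]

\paragraph{Predecessors.}
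In a branch, each vertex is a predecessor of the next one. In a branch of the cell $(j,i,s)$, five vertices also have a predecessor in a frame:
\[
\begin{array}{l|ccccc}
\text{vertex}&u^+_1&m^+&u^-_1&m^-&o\\ \hline
\text{predecessor}&g^+_{j-1,i,s-1}&a_{j-1,i}&g^-_{j,i,s-1}&a_{j,i}&y_j
\end{array}
\]
The or-vertices are the signals and the vertices $z_j$. For $j\in[M]$:
\begin{itemize}[nosep]
\item the predecessors of $g^+_{j-1,i,s}$ are the vertices $u^+_{2q}$ of the cell $(j,i,s)$;
\item the predecessors of $g^-_{j,i,s}$ are the vertices $u^-_{2q}$ of the cell $(j,i,s)$;
\item the predecessors of $z_j$ are the vertices $m^-$ of those branches of round $j$ whose assignment makes a literal of $C_j$ true.
\end{itemize}
We call $g^+_{j-1,i,s}$ and $g^-_{j,i,s}$ the two signals of the cell $(j,i,s)$. The remaining or-vertices $g^-_{0,i,s}$, $g^+_{M,i,s}$, and $z_0$ have the single predecessors $g^-_{0,i,s-1}$, $g^+_{M,i,s-1}$, and $a_{0,q}$, respectively.

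All other non-root vertices are and-vertices. For $i\geq1$, the predecessors of $a_{j,i}$ are $g^+_{j,i,p}$ and $g^-_{j,i,p}$. Those of $y_j$ are $a_{j,q}$ and $z_j$. The predecessor of $f_j$ is $y_j$ for $j\leq M$, and that of $f_{M+1}$ is $f_M$. In the list $f_{j-1},b_{j,1},\dots,b_{j,\beta},a_{j,0}$, where $f_{-1}$ is omitted, each vertex is the predecessor of the next.

\paragraph{Edges.}
Every vertex is adjacent to its predecessors. In each branch we also join every $u^+_\ell$ to $m^+$, every $u^-_\ell$ to $m^-$, and $m^+$ to $m^-$. In each stage $j$ we join the ballast to $y_j$ and the frame to $f_{j+1}$. The graph is connected.

\paragraph{Caps.}
For $i\in[q]$, $s\in[p]$, and $\ell\in[2q]$, let
\[\lambda(i,s,\ell)=\big(\gamma+\beta\big)+\big(i+2(i-1)p+2(s-1)\big)+\big(pq+(i-1)p\big)+\big(4q(s-1)+2\ell-1\big).\]
In the branch of $\sigma$ in the cell $(j,i,s)$, put
\[\capp(u^+_\ell)=\lambda(i,s,\ell)-\sigma^+_\ell,\qquad\capp(u^-_\ell)=\lambda(i,s,\ell)-\sigma^-_\ell.\]
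Put $\capp(y_j)=2\gamma-2+\beta+n_j$, where $n_j$ is the total number of cells in rounds $j$ and $j+1$. Thus $n_j=2pq$, except that $n_0=n_M=pq$. All other and-vertices have cap $L$. Every cap lies between $\beta$ and $L$.

To explain $\lambda$, suppose that one branch has been \emph{chosen} in each cell, and let $0<j<M$. The \emph{pair} $(j,i,s,\ell)$ consists of $u^-_\ell$ in the chosen branch of $(j,i,s)$ and $u^+_\ell$ in the chosen branch of $(j+1,i,s)$. The four terms of $\lambda(i,s,\ell)$ count the following four disjoint sets.
\begin{enumerate}[label=(\alph*)]
\item The frame $R_{j-1}$ and the ballast of stage $j$.
\item The vertices $a_{j,0},\dots,a_{j,i-1}$, and the signals $g^\pm_{j,i',s'}$ with $(i',s')\in[q]\times[p]$ lexicographically before $(i,s)$.
\item One of $u^+_{2q},m^+,m^-$ from each chosen branch of round $j$, and from each chosen branch in the first $i-1$ registers of round $j+1$.
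\item Both vertices of each pair $(j,i,s',\ell')$ with $(s',\ell')$ lexicographically before $(s,\ell)$, and one vertex of the pair $(j,i,s,\ell)$ itself.
\end{enumerate}

\begin{lemma}\label{lem:twH}
The graph $H_\varphi$ has $O(Mpq^22^q)$ vertices and treewidth at most $3q+19$.
\end{lemma}

\begin{proof}
The number of vertices is immediate. Let $J_j=\{a_{j,0},\dots,a_{j,q},z_j,y_j,f_j\}$ for $0\leq j\leq M$, and let $J_{-1}=\emptyset$ and $J_{M+1}=\{f_{M+1}\}$. Let $J$ be the union of these sets. The bags $J_{j-1}\cup J_j\cup J_{j+1}$, for $0\leq j\leq M$, have size at most $3q+12$ and form a path-decomposition of the subgraph induced by $J$.

A component of $H_\varphi-J$ is a path of ballast vertices, a path of signals in stage $0$ or $M$, or a register together with the signals of its cells. In each case, its neighbors in $J$ lie in one of the bags above. It remains to decompose each component with bags of size at most $8$, and then to add that bag throughout. For the $i$-th register of round $j$, take the path of bags
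\[\{g^+_{j-1,i,s-1},\ g^+_{j-1,i,s},\ g^-_{j,i,s-1},\ g^-_{j,i,s}\}\setminus J,\qquad s\in[p].\]
A branch without $m^+$ and $m^-$ is a union of disjoint paths. So for each branch of the cell $(j,i,s)$ we can attach to the $s$-th bag a path of bags, each of which adds to it $m^+$, $m^-$, and at most two other vertices.
\end{proof}

\begin{proposition}[Completeness]\label{prop:sat-complete}
If $\varphi$ is satisfiable, then $H_\varphi$ has a feasible layout with all loads at most $L$.
\end{proposition}

\begin{proof}
Fix a satisfying assignment, and choose in each cell the branch that agrees with it. For $j=0,\dots,M$ list vertices as follows, ignoring references to the non-existent rounds $0$ and $M+1$.
\begin{enumerate}
\item List the ballast of stage $j$ and then $a_{j,0}$.
\item For $i=1,\dots,q$, do the following two things.
\begin{itemize}[nosep]
\item For $s=1,\dots,p$, list the pairs $(j,i,s,1),\dots,(j,i,s,2q)$ and then the signals $g^\pm_{j,i,s}$. In each pair, the vertex with the smaller cap comes first.
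\item List $a_{j,i}$. Then, from the chosen branches of the $i$-th registers, list the vertices $m^-$ of round $j$ and the vertices $m^+$ of round $j+1$.
\end{itemize}
\item List $z_j$ and $y_j$.
\item List the vertices $o$ of the chosen branches of round $j$. Then list the other branches of round $j$, one whole branch at a time. Then list $f_j$.
\end{enumerate}
End with $f_{M+1}$, whose load is $\gamma$. The predecessor conditions hold by inspection. For $z_j$ we use that the assignment satisfies $C_j$.

All neighbors of $R_j$ are listed no later than $f_{j+1}$, and all neighbors of the ballast of stage $j$ no later than $y_j$. Round $j$ and all its neighbors are listed before $f_j$. Hence, for $v$ listed in iteration $j$, the set $\partial(v)$ lies within $R_{j-1}$, $R_j$, the ballast of stage $j$, and rounds $j$ and $j+1$. A chosen branch whose last listed vertex is $m^+$ or $m^-$ contributes only that vertex. A branch that is entirely listed, or not yet begun, contributes nothing.

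In steps 1--3, at most $2p$ branches contribute more than one vertex. So the loads are at most $2\gamma+\beta+2pq+2p(4q+3)=L$. At $y_j$, each of the $n_j$ cells contributes one vertex, and the load is at most $\gamma+(\gamma-2)+\beta+n_j=\capp(y_j)$. In step~4 the ballast no longer counts, and at most one branch contributes more than one vertex. The loads there are at most $2\gamma+2pq+4q+3=\beta$, which respects every cap.

It remains to check the pairs. Let $0<j<M$, and let $v$ be the second vertex of the pair $(j,i,s,\ell)$. Then $\partial(v)$ consists exactly of the sets (a)--(d). So $v$ has load $\lambda(i,s,\ell)$, and the first vertex of the pair has load $\lambda(i,s,\ell)-1$. Both branches carry the same assignment $\sigma$, and $\sigma^+_\ell+\sigma^-_\ell=1$. So these two loads equal the two caps. For $j\in\{0,M\}$ only one vertex of the pair exists. The same count, without the missing vertices, bounds its load by $\lambda(i,s,\ell)-1$.
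\end{proof}

\begin{proposition}[Soundness]\label{prop:sat-sound}
If $H_\varphi$ has a feasible layout, then $\varphi$ is satisfiable.
\end{proposition}

\begin{proof}
Fix a feasible layout. The vertices of each branch appear in their natural order. For either sign, every predecessor of $g^\pm_{j,i,s}$ is equal to or later than $g^\pm_{j,i,s-1}$. Hence
\[a_{j,i-1}<g^\pm_{j,i,1}<\dots<g^\pm_{j,i,p}<a_{j,i}.\]
We also have $z_j<y_j$ and
\[f_{j-1}<b_{j,1}<\dots<b_{j,\beta}<a_{j,0}<\dots<a_{j,q}<y_j<f_j.\]
In particular, $f_j$ is the last vertex of $R_j$.

\smallskip\noindent\emph{Each cell chooses one branch.}
Let $j\in[M]$. The set $\partial(y_j)$ contains $R_{j-1}$, the ballast of stage $j$, and $R_j\setminus\{y_j,f_j\}$. The cap of $y_j$ leaves room for only $n_j$ more vertices. Every branch of round $j$ or $j+1$ ends after $y_j$, so it meets $\partial(y_j)$ if it begins before $y_j$. Each of the $n_j$ cells of these rounds has such a branch, because its signal of sign $+$ precedes $y_j$. Hence each cell of round $j$ has exactly one branch that begins before $y_j$. We choose this branch.

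Both signals of a cell of round $j$ precede $y_j$. So the vertices $u^+_{2q}$ and $u^-_{2q}$ of its chosen branch precede the signals of their respective signs. Likewise, the predecessor of $z_j$ that comes before $z_j$ lies in a chosen branch. Thus the assignment given by the chosen branches of round $j$ satisfies $C_j$.

\smallskip\noindent\emph{All rounds give the same assignment.}
Suppose that $0<j<M$ and that the cells $(j,i,s)$ and $(j+1,i,s)$ choose different assignments. By~\eqref{eq:code}, there is an $\ell$ such that both vertices of the pair $(j,i,s,\ell)$ have cap $\lambda(i,s,\ell)-1$. Let $v$ be the later of the two. Then
\[g^+_{j,i,s-1},\ g^-_{j,i,s-1}\ <\ v\ <\ a_{j,i}.\]
We claim that $\partial(v)$ contains sets as in (a)--(d).

The vertices in (a) and (b) precede $v$. Each is adjacent to $y_j$, $f_j$, or $f_{j+1}$, and these come after $v$. For a branch in (c), the vertex $u^+_{2q}$ precedes a signal listed in (a) or (b), and so it precedes $v$. The vertex $o$ of this branch comes after $y_j$. Hence the path $u^+_{2q}m^+m^-o$ meets $\partial(v)$ in one of its first three vertices. In (d), take the earlier vertex of the pair $(j,i,s,\ell)$. All vertices in (d) then precede $v$: those with $s'<s$ precede their signals, and those with $s'=s$ do so by the order within the two branches. Each of them is adjacent to a vertex $m^-$ of round $j$, or $m^+$ of round $j+1$, that has $a_{j,i}$ as a predecessor and so comes after $v$.

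Thus $v$ has load at least $\lambda(i,s,\ell)>\capp(v)$, a contradiction. So one assignment satisfies all clauses.
\end{proof}

\subsection{The lower bound}

\begin{theorem}\label{th:reduction}
Given integers $w\geq t\geq116$ and a CNF formula $\varphi$ with $M$ non-empty clauses and at most $10^{-5}wt$ variables, one can construct in $M^{O(1)}\cdot2^{O(t+w/t)}$ time a connected graph $G$ of treewidth at most $t$ such that $\cpw(G)\leq w$ if and only if $\varphi$ is satisfiable.
\end{theorem}

\begin{proof}
Let $q=\lfloor t/116\rfloor$ and $p=\lfloor w/(116q)\rfloor$. Both are positive, so $q\geq t/232$ and $p\geq w/(232q)$. Hence $pq^2\geq wt/232^2\geq10^{-5}wt$, and we may add unused variables until there are $pq^2$. Put $r=q$. Since $2L+8r+2\leq116pq\leq w$, condition~\eqref{eq:w} holds. Let $G=G(H_\varphi)$.

If $\varphi$ is satisfiable, then $\cpw(G)\leq w$ by Propositions~\ref{prop:sat-complete} and~\ref{prop:sys-complete}. The converse follows from Propositions~\ref{prop:sys-sound} and~\ref{prop:sat-sound}. Lemmas~\ref{lem:size} and~\ref{lem:twH} give $\tw(G)\leq6q+39\leq t$. They also give the time bound, because $w=t\cdot(w/t)\leq2^{t+w/t}$.
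\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Let $\delta$ be the constant in ETH. We fix $t_0\geq116$ and $\varepsilon$ below. Suppose that the algorithm in the statement exists for some $\tau$.

Let $\varphi$ be a 3-CNF formula on $N$ variables, with $N$ large and with no empty or repeated clause. Among the values of $w$ for which our assumptions hold, take the least one with $w\tau(w)\geq10^5N$, and let $t=\tau(w)$. We can find $w$ in time polynomial in $N$, and it tends to infinity with $N$. By minimality,
\[wt\leq4(w-1)\tau(w-1)<4\cdot10^5N.\]
Apply Theorem~\ref{th:reduction}. As $M=O(N^3)$ and $N\leq w^2$, both the construction time and $n=|V(G)|$ are at most $2^{c(t+w/t)}$, for an absolute constant $c$. We have
\[t+w/t\leq2wt/t_0\qquad\text{and}\qquad(t+w/t)\min\{w,t^2\}\leq2wt.\]
So we decide whether $\varphi$ is satisfiable in time
\[N^{O(1)}+2^{2cwt/t_0}+O\big(2^{(1+2c)\varepsilon wt}\big).\]
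If $t_0$ is large enough and $\varepsilon$ is small enough, in terms of $c$ and $\delta$ only, this is $O(2^{\delta N})$. This contradicts ETH.

The choice $\tau(w)=w$ excludes $2^{o(w^2)}\cdot n^{o(w)}$ time. An $f(t)\cdot n^{o(t^2)}$ time algorithm would, for some fixed $t\geq t_0$, run in $O(n^{\varepsilon t^2})$ time on all graphs of treewidth at most $t$. The constant function $\tau(w)=t$ excludes this.
\end{proof}

%--------------------------------------------------------------------
\end{document}
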